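\documentclass[10pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{exa}{Example}[section]
\newtheorem{NB}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title[Kirchberg's estimate for the Dirac operator]{A short proof of
Kirchberg's Ricci tensor estimate for the spectrum of the Dirac operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kirchberg bounded the eigenvalues of the Dirac operator on an arbitrary compact
Riemannian spin manifold in terms of the Ricci tensor and its covariant
derivative. We obtain this estimate, with the same constants, by applying the
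product rule to one vector field built from a nonnegative shift of
$\Ric-\frac R4$. The accompanying vanishing theorem and Weitzenb\"ock formula
follow from the same computation. We also show that the estimate is attained on
a Berger sphere.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Friedrich's inequality \cite{F} of 1980 states that
\begin{equation}\label{friedrich}
\lambda^2\ \ge\ \frac{n}{4(n-1)}\,R_{\min}
\end{equation}
for the eigenvalues $\lambda$ of the Dirac operator $D$ on a compact Riemannian
spin manifold $M^n$ with scalar curvature $R$. It gives no information if
$R_{\min}\le0$. Friedrich and Kirchberg \cite{FK} found bounds involving the
Ricci tensor that can be positive in this case too, provided the curvature
tensor is divergence free. Kirchberg \cite{K1} removed that hypothesis. His main
result \cite[Theorem 4.1]{K1} is the lower bound for $\lambda\ge0$ that comes
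from a family of inequalities
\begin{equation}\label{quadratic}
\alpha(t)\lambda^2-2\gamma(t)\lambda\ \ge\ \beta(t)\qquad(t\ge0),
\end{equation}
whose coefficients depend on $\Ric$ and $\nabla\Ric$.

The proof in \cite{K1}, like that of the later variant in \cite{K2}, quotes an
identity from \cite[Lemma 1.4]{FK}; we know of no other proof in the literature.
That identity is obtained by evaluating the full spinor curvature tensor on
$\nabla\psi$ in two ways, one of which commutes third derivatives of the spinor
$\psi$, and cancelling the full curvature between the results
\cite[Lemmas 1.2 and 1.3]{FK}. A further integral estimate
\cite[Lemma 2.2]{K1} then deals with nonconstant scalar curvature.

Here all of these steps are replaced by Lemma \ref{lem-div}, which computes the
divergence of one vector field directly. Neither third derivatives of $\psi$ nor
the full curvature tensor occur in the computation. The field is built from the
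tensor $H=\Ric-\frac R4+c$. The coefficient $\frac14$ makes the terms in $dR$
cancel, and the constant $c$ is chosen so that $H\ge0$, which gives the
remaining derivative term a sign. This proves \eqref{quadratic} in Section 2. The
eigenvalue estimates are read off in Section 4. The idea of deforming the twistor
operator, the deformation itself and the constants are due to \cite{FK,K1}, but
no result of these papers is used.

\section{The basic divergence formula and its first consequences}

Let $(M^n,g)$, $n\ge2$, be a Riemannian spin manifold without boundary, and let
$\la\cdot,\cdot\ra$ be the \emph{real part} of the Hermitian product on its
spinor bundle $S$. We identify vectors with $1$-forms, use a local orthonormal
frame $(X_1,\dots,X_n)$, write $\nabla_k:=\nabla_{X_k}$ and sum over repeated
indices. Clifford multiplication by a vector is antiselfadjoint and satisfies
$X\cdot Y+Y\cdot X=-2g(X,Y)$. Hence
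\[
\la X\cdot\psi,\psi\ra=0,\qquad
\la X\cdot\psi,Y\cdot\psi\ra=g(X,Y)|\psi|^2,\qquad
X_k\cdot B(X_k)=-\operatorname{tr}B
\]
for symmetric $B$. We need three standard facts: the contracted Bianchi identity
$(\nabla_k\Ric)(X_k)=\frac12dR$, the Schr\"odinger--Lichnerowicz formula
$D^2=\nabla^*\nabla+\frac R4$, and the $\frac12$Ricci formula
(see \cite[Lemma 1.2]{KF})
\begin{equation}\label{halfricci}
X_j\cdot\nabla^2_{X_j,X}\psi\ =\ \nabla_XD\psi+\tfrac12\Ric(X)\cdot\psi .
\end{equation}

The derivative of the Ricci tensor enters the estimate through the
antiselfadjoint endomorphisms
\[
A_k:=\tfrac14\big((\nabla_j\Ric)(X_k)\cdot X_j-X_j\cdot(\nabla_j\Ric)(X_k)\big)
\]
of $S$, denoted $A_{X_k}$ in \cite{K1}, and the selfadjoint endomorphisms
\[
E:=-A_kA_k,\qquad T:=\Ric(X_k)\cdot A_k+A_k\cdot\Ric(X_k).
\]
The Clifford relation and the Bianchi identity give
\begin{equation}\label{A}
A_k\ =\ -\tfrac12X_j\cdot(\nabla_j\Ric)(X_k)-\tfrac14X_k(R)
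\ =\ \tfrac12(\nabla_j\Ric)(X_k)\cdot X_j+\tfrac14X_k(R).
\end{equation}
By the second expression, $X_k\cdot A_k=-\frac12dR+\frac14dR=-\frac14dR$, so
that $\la A_k\psi,X_k\cdot\psi\ra=0$. Therefore, for every real function $u$,
\begin{equation}\label{T}
\la A_k\psi,(\Ric+u)(X_k)\cdot\psi\ra\ =\ -\tfrac12\la T\psi,\psi\ra .
\end{equation}

From now on let $D\psi=\lambda\psi$. For $t\in\R$ put
\[
W_k:=\lambda\big(\Ric-\tfrac Rn\big)(X_k)\cdot\psi+A_k\psi,\qquad
P^t_k:=\nabla_k\psi+\tfrac\lambda nX_k\cdot\psi+tW_k .
\]
We expand $|P^t|^2:=\la P^t_k,P^t_k\ra$ and $|W|^2:=\la W_k,W_k\ra$. From
$\la\nabla_k\psi,X_k\cdot\psi\ra=-\lambda|\psi|^2$,
$\la W_k,X_k\cdot\psi\ra=0$ and \eqref{T} we get
\begin{align}
|P^t|^2&=|\nabla\psi|^2-\tfrac{\lambda^2}{n}|\psi|^2
 +2t\la\nabla_k\psi,W_k\ra+t^2|W|^2,\label{P}\\
|W|^2&=\lambda^2\big|\Ric-\tfrac Rn\big|^2|\psi|^2
 -\lambda\la T\psi,\psi\ra+\la E\psi,\psi\ra.\label{W}
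\end{align}
Everything depends on the mixed term in \eqref{P}.

\begin{lem}\label{lem-div}
For $c\in\R$ let $f:=c-\frac R4$, $H:=\Ric+f$ and
\[
V:=\tfrac12\la X_j\cdot\nabla_k\psi,\,H(X_k)\cdot\psi\ra\,X_j .
\]
Then, with
$q:=\frac14|\Ric|^2-\frac Rn\lambda^2-f\big(\lambda^2-\frac R4\big)$,
\begin{equation}\label{div}
\dv V\ =\ \la\nabla_k\psi,W_k\ra+\la\nabla_k\psi,\nabla_{H(X_k)}\psi\ra
+q|\psi|^2 .
\end{equation}
\end{lem}

\begin{proof}
Write $H_k:=H(X_k)$ and compute at a point where all $\nabla X_k$ vanish. The
product rule and \eqref{halfricci} give
\begin{align*}
2\dv V&=\la\lambda\nabla_k\psi+\tfrac12\Ric(X_k)\cdot\psi,\,H_k\cdot\psi\ra
 -\la\nabla_k\psi,D(H_k\cdot\psi)\ra,\\
D(H_k\cdot\psi)&=X_j\cdot(\nabla_jH)(X_k)\cdot\psi-\lambda H_k\cdot\psi
 -2\nabla_{H_k}\psi .
\end{align*}
By \eqref{A} and $df=-\frac14dR$,
\[
X_j\cdot(\nabla_jH)(X_k)=-2A_k-\tfrac12X_k(R)-\tfrac14dR\cdot X_k
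=-2A_k+\tfrac14X_k\cdot dR .
\]
The last summand does not contribute, because
$\la\nabla_k\psi,X_k\cdot dR\cdot\psi\ra=-\lambda\la\psi,dR\cdot\psi\ra=0$.
Hence
\[
\dv V=\la\nabla_k\psi,\lambda H_k\cdot\psi+A_k\psi\ra
+\la\nabla_k\psi,\nabla_{H_k}\psi\ra+\tfrac14\big(|\Ric|^2+fR\big)|\psi|^2 .
\]
This is \eqref{div}, since
$\lambda H_k\cdot\psi+A_k\psi=W_k+\lambda\big(\frac Rn+f\big)X_k\cdot\psi$.
\end{proof}

Now let $M^n$ be compact. The subscripts $\min$ and $\max$ refer to extrema over
$M^n$. Let $\kappa$ and $\tau$ be the smallest eigenvalues of $\Ric$ and $T$ that
occur on $M^n$, and let $\varepsilon$ be the largest eigenvalue of $E$. Put
$R_*:=R_{\min}$ if $\kappa\le0$ and $R_*:=R_{\max}$ if $\kappa>0$, so that
$\kappa R\le\kappa R_*$. With the abbreviations
\[
\delta:=\frac{R_{\max}-R_{\min}}4,\qquad
a:=\frac{R_{\max}}n-\kappa+\delta\ge0,\qquad
b:=|\Ric|^2_{\min}-\kappa R_*+\delta R_{\min},
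\]
Kirchberg's coefficients are
\begin{align*}
\alpha(t)&:=1+\frac n{n-1}\Big(2at+\big|\Ric-\tfrac Rn\big|^2_{\max}\,t^2\Big),\\
\beta(t)&:=\frac n{4(n-1)}\big(R_{\min}+2bt-4\varepsilon t^2\big),\qquad
\gamma(t):=\frac{n\tau}{2(n-1)}\,t^2 .
\end{align*}
We choose $c:=\frac14R_{\max}-\kappa$ in Lemma \ref{lem-div}. Then
\begin{equation}\label{H}
H\ =\ (\Ric-\kappa)+\tfrac14(R_{\max}-R)\ \ge\ 0 .
\end{equation}

\begin{thm}\label{thm-quad}
Let $M^n$ be a compact Riemannian spin manifold and let $D\psi=\lambda\psi$ with
$\int_{M^n}|\psi|^2=1$. Assume that $\lambda\ge0$ or $T=0$. Then, for all
$t\ge0$,
\begin{equation}\label{main}
\frac{n-1}n\big(\alpha(t)\lambda^2-2\gamma(t)\lambda-\beta(t)\big)\ \ge\
\int_{M^n}\Big(|P^t|^2+2t\la\nabla_k\psi,\nabla_{H(X_k)}\psi\ra\Big)\ \ge\ 0 .
\end{equation}
\end{thm}

\begin{proof}
Both summands of the integrand are nonnegative, the second by \eqref{H}. The
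Schr\"odinger--Lichnerowicz formula gives
$\int|\nabla\psi|^2=\int(\lambda^2-\frac R4)|\psi|^2$, and in particular
$\lambda^2\ge\frac14R_{\min}$. By \eqref{P} and \eqref{div}, the integral in
\eqref{main} thus equals
\[
\int_{M^n}\Big(\big(\tfrac{n-1}n\lambda^2-\tfrac R4-2tq\big)|\psi|^2
+t^2|W|^2\Big).
\]
At every point,
\[
f\big(\lambda^2-\tfrac R4\big)
=\big(\tfrac{R_{\max}-R}4-\kappa\big)\big(\lambda^2-\tfrac R4\big)
\le\delta\big(\lambda^2-\tfrac{R_{\min}}4\big)
-\kappa\big(\lambda^2-\tfrac{R_*}4\big),
\]
so $q\ge\frac b4-a\lambda^2$. In view of \eqref{W}, the integral is at most
\[
\tfrac{n-1}n\lambda^2-\tfrac{R_{\min}}4+2t\big(a\lambda^2-\tfrac b4\big)
+t^2\Big(\lambda^2\big|\Ric-\tfrac Rn\big|^2_{\max}-\lambda\tau+\varepsilon\Big),
\]
which is the left-hand side of \eqref{main}.
\end{proof}

This proves \eqref{quadratic}. The case $\lambda=0$ gives the vanishing theorem
\cite[Theorem 2.2]{K1}.

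\begin{cor}
A compact Riemannian spin manifold with $R_{\min}\le0$ and
\[
|\Ric|^2_{\min}\ >\ R_{\min}(\kappa-\delta)+2\sqrt{|R_{\min}|\,\varepsilon}
\]
has no nonzero harmonic spinor.
\end{cor}

\begin{proof}
Here $\kappa\le0$, and the hypothesis reads $b>2\sqrt{|R_{\min}|\varepsilon}$.
So $\beta(t)>0$ for $t=b/(4\varepsilon)$ if $\varepsilon>0$, and for large $t$
if $\varepsilon=0$. Then \eqref{main} excludes $\lambda=0$.
\end{proof}

\begin{NB}
The pointwise Weitzenb\"ock formula \cite[Theorem 2.1]{K1}, which needs no
compactness, corresponds to the choice $c=\lambda^2$. Kirchberg's operator is
$Q^t_{X_k}\psi=P^t_k-\frac t{4n}X_k\cdot dR\cdot\psi$. Since
$X_k\cdot P^t_k=-\frac t4dR\cdot\psi$, we have
$|Q^t\psi|^2=|P^t|^2-\frac{t^2}{16n}|dR|^2|\psi|^2$. With
$f=\lambda^2-\frac R4$, equations \eqref{P} and \eqref{div} therefore give, for
all $t\in\R$,
\begin{align*}
|Q^t\psi|^2={}&|\nabla\psi|^2-\tfrac{\lambda^2}n|\psi|^2
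 +t^2\Big(|W|^2-\tfrac1{16n}|dR|^2|\psi|^2\Big)\\
&-2t\Big(\la\nabla_k\psi,\nabla_{\Ric(X_k)}\psi\ra
 +\big(\tfrac14|\Ric|^2-\tfrac Rn\lambda^2\big)|\psi|^2\\
&\qquad\quad+f\big(|\nabla\psi|^2-f|\psi|^2\big)-\dv V\Big).
\end{align*}
Together with \eqref{W} this is his formula. Indeed,
$\la X_j\cdot\nabla_k\psi,X_k\cdot\psi\ra=2\la\nabla_j\psi,\psi\ra$ shows that
\[
V=\big(f\la\psi,\nabla_j\psi\ra
+\tfrac12\la\Ric(X_k)\cdot\psi,X_j\cdot\nabla_k\psi\ra\big)X_j ,
\]
and this is the field $X_\psi$ of \cite{K1}, whose remaining term
$\la\nabla_kD\psi,X_j\cdot\nabla_k\psi\ra X_j$ vanishes for an eigenspinor.
\end{NB}

\begin{NB}
For $c=\lambda^2$, then, \eqref{div} is the eigenspinor case of
\cite[Lemma 1.4]{FK}, where the vector field emerges at the end of the
calculation. What we add is the direct derivation and the choice \eqref{H}. The
closest model for the derivation is the observation of Kim and Friedrich
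\cite{KF} that the trace of \eqref{halfricci}, combined with the product rule
for $D(X\cdot\psi)$, yields the Schr\"odinger--Lichnerowicz formula. We contract
with $H$ instead of the identity.
\end{NB}

\section{The endomorphism $T$ as a $3$-form}

This section serves only to express the condition $T=0$ as in
\cite[Corollary 3.1]{K1}. Let $\Theta(X,Y,Z)$ be the cyclic sum of
$g([\nabla_X\Ric,\Ric](Y),Z)$.

\begin{prop}\label{prop-T}
$T$ is Clifford multiplication by the $3$-form $\Theta$.
\end{prop}

\begin{proof}
By definition, $A_k$ is multiplication by the $2$-form
$\frac12(\nabla_j\Ric)(X_k)\wedge X_j$. The anticommutator of a vector and a
$2$-form is twice their exterior product. Hence $T=\omega_j\wedge X_j$, where
$\omega_j:=\Ric(X_k)\wedge(\nabla_j\Ric)(X_k)$. As $\Ric$ and $\nabla_j\Ric$ are
symmetric, $\omega_j(Y,Z)=g([\nabla_j\Ric,\Ric](Y),Z)$, and so
$\omega_j\wedge X_j=\Theta$.
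\end{proof}

\section{The eigenvalue estimates}

We can now deduce Theorems 4.1 and 4.2 of \cite{K1}. In the first of them,
\eqref{quadratic} alone does not rule out $\lambda=0$ when $\beta(t)=0$ and
$\gamma(t)>0$. This case is included in the statement in \cite{K1} but is not
discussed there. The middle term of \eqref{main} settles it.

\begin{thm}[Kirchberg]\label{thm-main}
On a compact Riemannian spin manifold $M^n$, every eigenvalue $\lambda\ge0$ of
$D$ satisfies
\begin{equation}\label{estimate}
\lambda\ \ge\
\frac{\sqrt{\alpha(t)\beta(t)+\gamma(t)^2}+\gamma(t)}{\alpha(t)}
\end{equation}
whenever $t\ge0$ and $\beta(t)\ge0$. The bound can also be written as
$\beta(t)\big/\big(\sqrt{\alpha(t)\beta(t)+\gamma(t)^2}-\gamma(t)\big)$ if this
denominator is nonzero.
\end{thm}

\begin{proof}
Since $\alpha(t)\ge1$ and $\beta(t)\ge0$, the polynomial
$\alpha(t)x^2-2\gamma(t)x-\beta(t)$ has roots $x_-\le0\le x_+$, and both
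expressions in the statement equal $x_+$. By \eqref{main}, $\lambda\ge x_+$
unless $\lambda=x_-=0<x_+$.

In that case $\beta(t)=0$, $t>0$ and $\tau>0$, and both summands of the integrand
in \eqref{main} vanish. The first gives $\nabla_k\psi=-tA_k\psi$. The second
gives $\nabla_{H(X_k)}\psi=0$, as one sees by diagonalizing $H\ge0$. By the
symmetry of $H$ and \eqref{T},
\[
0=\la\nabla_{H(X_k)}\psi,X_k\cdot\psi\ra=\la\nabla_k\psi,H(X_k)\cdot\psi\ra
=\tfrac t2\la T\psi,\psi\ra\ge\tfrac{t\tau}2|\psi|^2
\]
everywhere, which is impossible.
\end{proof}

\begin{thm}[Kirchberg]
On a compact Riemannian spin manifold with $\Theta=0$, every eigenvalue $\lambda$
of $D$ satisfies $\lambda^2\ge\beta(t)/\alpha(t)$ for all $t\ge0$.
\end{thm}

\begin{proof}
Proposition \ref{prop-T} gives $T=0$. So $\gamma=0$, and Theorem \ref{thm-quad}
applies to eigenvalues of either sign.
\end{proof}

The closing remark of \cite{K1} asks whether equality can hold in
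\eqref{estimate} for an optimal parameter $t>0$. It can, on a manifold that is
not Einstein. The metric and the eigenspinor below are classical \cite{H}.

\begin{exa}
Give $SU(2)$ the Berger metric for which a left-invariant frame with
\[
[X_1,X_2]=2X_3,\qquad[X_2,X_3]=X_1,\qquad[X_3,X_1]=X_2
\]
is orthonormal. For left-invariant $Y$, the Koszul formula gives
$\nabla_1Y=X_1\times Y$, $\nabla_2Y=X_2\times Y$ and $\nabla_3Y=0$. It follows
that $\Ric=\operatorname{diag}(0,0,2)$. Choose the orientation so that
$X_1\cdot X_2\cdot X_3$ acts on $S$ as the identity. A left-invariant spinor
$\psi$ then satisfies
\[
\nabla_1\psi=-\tfrac12X_1\cdot\psi,\qquad
\nabla_2\psi=-\tfrac12X_2\cdot\psi,\qquad\nabla_3\psi=0,
\]
so $\lambda=1$ is an eigenvalue of $D$. From
\[
\nabla_1\Ric=-2(X_2\otimes X_3+X_3\otimes X_2),\qquad
\nabla_2\Ric=2(X_1\otimes X_3+X_3\otimes X_1)
\]
and $\nabla_3\Ric=0$ we find $A_1=X_1$, $A_2=X_2$ and $A_3=-2X_3$. Thus
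$\varepsilon=6$, $\tau=8$ and
\[
\alpha(t)=1+2t+4t^2,\qquad\beta(t)=\tfrac34+3t-9t^2,\qquad\gamma(t)=6t^2 .
\]
The admissible parameters are $0\le t\le\frac12$, and
$\alpha(t)-2\gamma(t)-\beta(t)=(t-\frac12)^2$. So the right-hand side of
\eqref{estimate} is less than $1$ for $t<\frac12$ and equals $1$ for
$t=\frac12$. Hence $1$ is the smallest nonnegative eigenvalue, and it attains
\eqref{estimate} at the unique optimal parameter $t=\frac12$. By comparison,
\eqref{friedrich} gives $\lambda^2\ge\frac34$. Since
$\beta(\frac12)=0<\gamma(\frac12)$, equality occurs here in the boundary case
treated in the proof of Theorem \ref{thm-main}.
\end{exa}

\end{document}
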